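\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}\newcommand{\n}{\mathfrak n}\newcommand{\q}{\mathfrak q}\newcommand{\w}{\mathfrak w}
\newcommand{\db}{\overline\partial}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Dolbeault cohomology and Hodge decomposition for compact manifolds with a Cousin structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a criterion for the Dolbeault cohomology of a compact complex manifold to be computed by the forms invariant under a nilpotent group acting on a covering. We deduce a Matsushima formula for compact locally homogeneous complex manifolds satisfying an irrationality condition, with no restriction on the Levi factor. We also deduce the Hodge decomposition for all split manifolds of Cousin type, a class containing the Oeljeklaus-Toma manifolds.
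\end{abstract}

\maketitle

\section{Introduction}

A compact complex manifold $X$ satisfies the \emph{Hodge decomposition} if $b_k(X)=\sum_{p+q=k}h^{p,q}(X)$ for all $k$. Otiman and Toma \cite{OtTo} proved this for Oeljeklaus-Toma (OT) manifolds. They computed the Dolbeault cohomology of convex domains in a Cousin group $\C^n/\Lambda$, extending work of Vogt \cite{Vogt}, under a Diophantine condition on $\Lambda$ called strong dispersiveness. Their result was refined in \cite{Kas2}, and their method was applied to Endo-Pajitnov manifolds in \cite{OS}.

In these examples the cohomology is carried by forms invariant under a real translation group. Invariance theorems are also known for certain solvmanifolds \cite{Kas1} and for nilmanifolds. In the latter case Cousin groups were used in \cite{FRR}, and Hasegawa, Sillari and Tomassini \cite{HST} recently treated all invariant complex structures. At the opposite end, for Hermitian locally symmetric spaces and complex parallelizable manifolds, there are the formulas of Matsushima-Murakami \cite{MM} and Akhiezer \cite{Akh}.

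We first prove an invariance theorem, Theorem~\ref{main}, for a nilpotent group $N$ acting on a covering of $X$. The manifold need not be homogeneous, its fundamental group need not be solvable, and the orbits of $N$ need not be complex. As in \cite{Vogt,OtTo}, we solve the $\db$-equation on Fourier modes. The new point is that compactness of $X$ allows us to treat one monodromy orbit of modes at a time. On a single orbit, the small divisors are controlled by \L ojasiewicz's inequality, see Lemma~\ref{loj}. Consequently no Diophantine hypothesis remains in our two applications.

The first application, Theorem~\ref{mats}, expresses the Dolbeault cohomology of a locally homogeneous manifold $\Gamma\backslash G/K$ through automorphic representations of $G/N$, provided an irrationality condition holds. The second, Theorem~\ref{hodge}, computes the Dolbeault cohomology and proves the Hodge decomposition for split manifolds of Cousin type. These are torus fibrations over compact affine manifolds or orbifolds, locally modelled on an arbitrary Cousin group. Besides OT and Endo-Pajitnov manifolds, they include aspherical manifolds with non-solvable fundamental group. We also obtain the Kuranishi space of every OT manifold.

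These results have two limitations. They do not settle the conjecture of Ornea and Verbitsky that every compact locally conformally K\"ahler manifold satisfies the Hodge decomposition, for which see \cite{Perri}. Nor do they contain the theorem of \cite{HST}, which needs no irrationality condition. Beyond nilmanifolds some such condition is necessary, see Remark~\ref{nakamura}.

\section{Preliminary facts on nilpotent structures}

We introduce here the group actions we shall use and an orbitwise version of dispersiveness.

Let $Y$ be a connected complex manifold and $\Gamma$ a group of biholomorphisms acting freely, properly discontinuously and cocompactly on $Y$. Put $X=\Gamma\backslash Y$. Let $N$ be a simply connected nilpotent Lie group acting smoothly and faithfully on $Y$ by biholomorphisms. We assume that $\Gamma$ normalizes $N$ and that $\Gamma\cap N$ is a lattice in $N$.

The lattice is cocompact, so $N$ acts properly. It then acts freely, since it has no non-trivial compact subgroup. Averaging a Hermitian metric of $X$ over $(\Gamma\cap N)\backslash N$ gives a metric on $Y$ invariant under $\Gamma$ and $N$, which we fix. For $v\in\n_\C$ we write $v_Y$ for the fundamental vector field.

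Let $N=N_0\supset N_1\supset\dots\supset N_\ell=1$ be closed connected subgroups normalized by $\Gamma$, such that $[N,N_j]\subset N_{j+1}$ and $\Gamma\cap N_j$ is a lattice in $N_j$. The lower central series is an example \cite[Chapter II]{Rag}. The image $\Lambda_j$ of $\Gamma\cap N_j$ in
$$V_j=N_j/N_{j+1}=\n_j/\n_{j+1}$$
is a lattice. The group $\Gamma$ acts on its dual $\Lambda_j^*$ by $m^\gamma=m\circ\operatorname{Ad}\gamma$. For $y\in Y$ set
$$\q_j(y)=\{v\in\n_{j,\C}\mid v_Y(y)\in T^{0,1}_yY\},$$
and let $F_j(y)$ be the image of $\q_j(y)$ in $V_{j,\C}$.

\begin{definition}\label{def}
These data form a \emph{nilpotent structure} on $X$ if each $\dim\q_j(y)$ is independent of $y$. We call it a \emph{Cousin structure} if no non-zero $m\in\Lambda_j^*$ vanishes on $F_j(y)$, for any $j$ and $y$.

A Cousin structure is \emph{orbitwise dispersive} if for every $j$, every $\Gamma$-orbit $O\subset\Lambda_j^*\setminus\{0\}$ and every compact $B\subset Y$, there are $c,\nu>0$ such that
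\begin{equation}\label{disp}
\|m|_{F_j(y)}\|\geq c\,(1+|m|)^{-\nu}\qquad\text{for all } m\in O,\ y\in B.
\end{equation}
The norms come from any Euclidean structure on $V_j$.
\end{definition}

To explain the name, let $\Lambda\subset\C^n$ be a discrete subgroup whose real span $V$ satisfies $V+iV=\C^n$, and put $W=V\cap iV$. Then $\C^n/\Lambda$ is a Cousin group if and only if no non-zero $m\in\Lambda^*$ vanishes on $W$ \cite[Section 1.1]{AK}. For the translation action of $V$ we have $F_0=W^{0,1}$, and a real covector vanishes on $W^{0,1}$ exactly when it vanishes on $W$.

The constants in \eqref{disp} may depend on the orbit. This is what makes the following lemma sufficient.

\begin{lemma}\label{loj}
Let $\Lambda$ be a lattice in a real vector space $V$ and $\Delta\subset GL(\Lambda)$ a subgroup. Let $H$ be its Zariski closure and $H^+$ the identity component of $H(\R)$. Let $\mathcal F$ be a compact semialgebraic family of complex subspaces of $V_\C$ of a fixed dimension. Suppose that $hm|_F\neq0$ for all $h\in H^+$, $m\in\Lambda^*\setminus\{0\}$ and $F\in\mathcal F$. Then for every $\Delta$-orbit $O\subset\Lambda^*\setminus\{0\}$ there are $c,\nu>0$ with
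$$\|x|_F\|\geq c\,(1+|x|)^{-\nu}\qquad\text{for all }x\in O,\ F\in\mathcal F.$$
\end{lemma}

\begin{proof}
The subgroup $\Delta^+=\Delta\cap H^+$ has finite index in $\Delta$, so it suffices to consider one orbit $\Delta^+m$.

The group $H$ is defined over $\Q$. Hence the orbit $\mathcal O=H(\C)m$ is open in its Zariski closure, and the complement $Z$ is a closed subvariety defined over $\Q$. Taking a sum of squares, we find a polynomial $P$ on $V^*$ which has integer values on $\Lambda^*$ and whose real zero set is $Z(\R)$. If $Z$ is empty we take $P=1$.

Let $\Sigma$ be the Euclidean closure of $H^+m$ in $V^*$. It is a closed semialgebraic set. All $H^+$-orbits in $\mathcal O(\R)$ are open, and therefore also closed in $\mathcal O(\R)$. Thus $\Sigma\setminus H^+m\subset Z(\R)$.

The function $\phi(x)=\min_{F\in\mathcal F}\|x|_F\|$ is continuous and semialgebraic, and it has no zero on $H^+m$. So $P$ vanishes at every zero of $\phi$ in $\Sigma$. By \L ojasiewicz's inequality \cite[Theorem 2.6.6]{BCR}, we have $P^k=\psi\phi$ on $\Sigma$ for some $k\geq1$ and some continuous semialgebraic function $\psi$. Such a function on a closed set has polynomial growth \cite[Proposition 2.6.2]{BCR}. Therefore
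$$|P(x)|^k\leq C(1+|x|)^\nu\phi(x)\qquad\text{for }x\in\Sigma.$$
For $x\in\Delta^+m$ the number $P(x)$ is a non-zero integer, so the left side is at least $1$.
\end{proof}

\begin{proposition}\label{flat}
Suppose that for every $j$ there is a $\Gamma$-invariant complex subspace $F\subset V_{j,\C}$, contained in all the $F_j(y)$, on which no non-zero element of $\Lambda_j^*$ vanishes. Then the nilpotent structure is an orbitwise dispersive Cousin structure.
\end{proposition}

\begin{proof}
Let $\Delta$ be the image of $\Gamma$ in $GL(\Lambda_j)$. The real covectors vanishing on $F$ form a $\Delta$-invariant subspace, which is then invariant under the Zariski closure of $\Delta$. So Lemma~\ref{loj} applies with $\mathcal F=\{F\}$.
\end{proof}

\section{Dolbeault cohomology of manifolds with a Cousin structure}

Let $R$ be a finite dimensional complex representation of $\Gamma$ which is trivial on $\Gamma\cap N$. We use the same letter for the associated flat bundle on $X$. Its forms are the $R$-valued forms $\alpha$ on $Y$ with $\gamma^*\alpha=R(\gamma)\alpha$ for all $\gamma\in\Gamma$. Let $A_j$ be the space of those which are also $N_j$-invariant. Then
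$$A_0\subset A_1\subset\dots\subset A_\ell$$
are closed subcomplexes of the Fr\'echet double complex $A_\ell$ of all smooth $R$-valued forms on $X$.

\begin{theorem}\label{main}
If $X$ carries an orbitwise dispersive Cousin structure, then the inclusion of the $N$-invariant forms induces isomorphisms
$$H^{p,q}_{\db}(A_0)\cong H^q(X,\Omega^p\otimes R)\qquad\text{for all }p,q.$$
\end{theorem}

\begin{proof}
We show by descending induction on $j$ that $A_j\subset A_{j+1}$ induces an isomorphism in $\db$-cohomology. By compactness of $X$ and the induction hypothesis, the $\db$-cohomology of $A_{j+1}$ is finite dimensional. By the open mapping theorem,
\begin{equation}\label{closed}
\db A_{j+1}\ \text{is closed in}\ A_{j+1}.
\end{equation}

Let $\alpha\in A_{j+1}$. For $g\in N_j$, the form $g^*\alpha$ depends only on the image of $g$ in the torus $T=V_j/\Lambda_j$. For $m\in\Lambda_j^*$ we can therefore define a form on $Y$ by
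$$\alpha_m=\int_Te^{-2\pi i\,m(g)}\,g^*\alpha\,dg.$$
It has \emph{weight} $m$, meaning that $g^*\alpha_m=e^{2\pi i\,m(g)}\alpha_m$ for $g\in N_j$. Moreover
\begin{equation}\label{equiv}
\gamma^*\alpha_m=R(\gamma)\alpha_{m^\gamma},\qquad \db(\alpha_m)=(\db\alpha)_m.
\end{equation}
Integration by parts on $T$ shows that, on compact subsets of $Y$, every derivative of $\alpha_m$ decreases faster than any power of $|m|$. We have $\alpha=\sum_m\alpha_m$.

The map $\alpha\mapsto\alpha_0$ is a projection of complexes onto $A_j$. It remains to prove that if $\db\alpha=0$, then $\alpha-\alpha_0\in\db A_{j+1}$. We do this in three steps.

\medskip
\emph{Step 1: a single weight.}
The spaces $\q_j(y)$ form a vector bundle on $Y$. The fundamental fields identify it with a subbundle of $T^{0,1}Y$ invariant under $\Gamma$ and $N$, and we give it the induced metric.

A covector $m\neq0$ defines a section $\mu_m$ of the dual bundle. This section has no zero by the Cousin condition, and it is $N$-invariant because $N$ acts trivially on $V_j$. Let $v_m(y)\in\q_j(y)$ be the vector of least norm with $2\pi i\,m(v_m(y))=1$, that is,
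\begin{equation}\label{vm}
v_m=\frac{\mu_m^\sharp}{2\pi i\,\|\mu_m\|^2}.
\end{equation}
The vector field $Z_m(y)=(v_m(y))_Y(y)$ has type $(0,1)$. It is $N$-invariant and satisfies $\gamma^*Z_m=Z_{m^\gamma}$.

Choose a basis $e_a$ of $\n_j$ and write $v_m=\sum f^ae_a$. For a form $\eta$ of weight $m$, Cartan's formula gives
\begin{equation}\label{cartan}
(d\iota_{Z_m}+\iota_{Z_m}d)\eta=\sum f^aL_{(e_a)_Y}\eta+\sum df^a\wedge\iota_{(e_a)_Y}\eta=\eta+D_m\eta.
\end{equation}
Here $D_m$ is the derivation of the exterior algebra induced by the endomorphism $\sum df^a\otimes(e_a)_Y$ of $T_\C Y$.

This endomorphism is nilpotent. Indeed, its image is tangent to the $N$-orbits. The invariance of $Z_m$ means that $v_m(gy)=\operatorname{Ad}(g)v_m(y)$ for $g\in N$. So at $y$ the endomorphism sends $w_Y$ to $[w,v_m(y)]_Y$ for $w\in\n_\C$, and $\operatorname{ad}v_m(y)$ is nilpotent.

Since $\iota_{Z_m}$ has bidegree $(0,-1)$, the operator $D_m$ has components only in bidegrees $(0,0)$ and $(1,-1)$. It is thus block triangular, and its component $D_m'$ of bidegree $(0,0)$ is nilpotent too. The part of \eqref{cartan} of that bidegree reads
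$$\db\iota_{Z_m}+\iota_{Z_m}\db=1+D'_m.$$
All these operators preserve the forms of weight $m$. On such forms $1+D_m'$ commutes with $\db$. Its inverse is the finite sum $\sum_k(-D_m')^k$, whose length is bounded in terms of $\dim X$. Since $\db\alpha_m=0$, we obtain
$$\alpha_m=\db\beta_m,\qquad\text{where}\quad\beta_m=\iota_{Z_m}(1+D'_m)^{-1}\alpha_m.$$

\medskip
\emph{Step 2: a single orbit.}
Fix a $\Gamma$-orbit $O\subset\Lambda_j^*\setminus\{0\}$ and a compact set $B\subset Y$. The section $\mu_m$ is linear in $m$, so each of its derivatives is $O(|m|)$ on $B$. The map $\q_j\to F_j$ is a surjection of vector bundles. Hence \eqref{disp} gives $\|\mu_m\|\geq c'(1+|m|)^{-\nu}$ on $B$ for $m\in O$.

By \eqref{vm}, every derivative of $Z_m$ and of $D_m'$ is then bounded on $B$ by a power of $1+|m|$, for $m\in O$. The $\alpha_m$ decrease rapidly, so $\beta_O=\sum_{m\in O}\beta_m$ converges to a smooth form on $Y$. This form is $N_{j+1}$-invariant. By \eqref{equiv} and the equivariance of the $Z_m$, it satisfies $\gamma^*\beta_O=R(\gamma)\beta_O$. Thus
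$$\alpha_O:=\sum_{m\in O}\alpha_m=\db\beta_O\in\db A_{j+1}.$$

\medskip
\emph{Step 3: all orbits.}
We have no control on $\sum_O\beta_O$, and we need none. The series $\sum_O\alpha_O$ converges to $\alpha-\alpha_0$ in $A_{j+1}$, and its partial sums are exact by Step 2. By \eqref{closed}, its sum is exact.
\end{proof}

\begin{corollary}\label{dr}
Under the same hypothesis, $A_0$ computes the de Rham cohomology $H^*(X,R)$. For trivial $R$ it also computes the Bott-Chern and Aeppli cohomologies.
\end{corollary}

\begin{proof}
The first assertion follows by comparing Fr\"olicher spectral sequences. For trivial $R$ the inclusion commutes with conjugation, so it induces isomorphisms in both $\db$- and $\partial$-cohomology. The second assertion then follows from \cite{Ste}.
\end{proof}

\begin{remark}\label{nakamura}
The Cousin condition cannot be omitted. Let $e^a+e^{-a}$ be an integer greater than $2$, and let $L\subset\C^2$ be a lattice preserved by $\operatorname{diag}(e^a,e^{-a})$. Let $\Gamma$ act on $\C^3$ through the translations by $2\pi i\Z\times L$ and the map
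$$(z_1,z_2,z_3)\mapsto(z_1+a,\,e^az_2,\,e^{-a}z_3).$$
The quotient is a Nakamura manifold, cf.\ \cite{Kas1}. Take $N=i\R\times\C^2$. The lattice covector $\operatorname{Im}z_1/2\pi$ vanishes on $F_0$. The holomorphic form $e^{-z_1}dz_2$ descends to the quotient and is neither $N$-invariant nor closed.
\end{remark}

\section{Dolbeault cohomology of locally homogeneous manifolds}

Let $G$ be a connected Lie group and $K$ a compact subgroup. We assume that $G$ acts effectively on $Y=G/K$ and preserves a complex structure. Let $\q\subset\g_\C$ be the inverse image of $T^{0,1}Y$ at the base point. Let $\Gamma\subset G$ be a cocompact lattice acting freely on $Y$.

Let $N\subset G$ be a closed, simply connected, nilpotent normal subgroup such that $\Gamma\cap N$ is a lattice in $N$, and let $N_j$ be its lower central series. We have $\q_j(gK)=\operatorname{Ad}(g)(\q\cap\n_{j,\C})$, so we get a nilpotent structure on $X=\Gamma\backslash G/K$. Write $F_j$ for the image of $\q\cap\n_{j,\C}$ in $V_{j,\C}$.

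The quotient $\Gamma N\backslash G$ is compact. Hence $L^2(\Gamma N\backslash G)$ is a Hilbert sum of irreducible unitary representations $\pi$ of $G/N$, with finite multiplicities $m(\pi)$.

\begin{theorem}\label{mats}
Assume one of the following.
\begin{enumerate}
\item[(a)] For every $j$, the image of $G$ in $GL(V_j)$ is the identity component of a real algebraic group, and no non-zero element of $\Lambda_j^*$ vanishes on a translate $gF_j$ with $g\in G$.
\item[(b)] There is an ideal $\w$ of $\g$, contained in $\n$ but in no proper rational subalgebra of $\n$, which has an $\operatorname{Ad}G$-invariant complex structure with $\w^{0,1}\subset\q$.
\end{enumerate}
Then the $N$-invariant forms compute the Dolbeault cohomology of $X$, and
\begin{equation}\label{formula}
H^q(X,\Omega^p)\cong\bigoplus_\pi H^q\Big(\q,K;\,\pi^\infty\otimes{\textstyle\bigwedge^p}(\g_\C/\q)^*\Big)^{\oplus m(\pi)},
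\end{equation}
with finitely many non-zero summands.
\end{theorem}

\begin{proof}
We first check that Theorem~\ref{main} applies.

In case (a), let $G_j$ be the image of $G$ in $GL(V_j)$. It is closed and semialgebraic, and it contains the group $H^+$ attached in Lemma~\ref{loj} to the image of $\Gamma$. For a compact set $B\subset Y$, the spaces $F_j(y)$ with $y\in B$ belong to
$$\mathcal F=\{gF_j\mid g\in G_j,\ \|g\|+\|g^{-1}\|\leq C\}$$
when $C$ is large. This family is compact and semialgebraic. It satisfies the hypothesis of Lemma~\ref{loj} by (a), and \eqref{disp} follows.

In case (b), put $\w_0=\w$ and $\w_{j+1}=[\n,\w_j]$. These are ideals of $\g$, they are complex subspaces of $\w$, and $\w_j\subset\n_j$. Let $W_j$ be the image of $\w_j$ in $V_j$. We claim that no non-zero rational covector vanishes on $W_j$.

For $j=0$ this holds because the inverse image of a rational hyperplane of $V_0$ is a proper rational subalgebra of $\n$. Suppose the claim holds for $j$, and let $m$ be a rational covector on $V_{j+1}$ vanishing on $W_{j+1}$. For rational $x\in\n$, the covector $v\mapsto m([x,v])$ on $V_j$ is rational and vanishes on $W_j$, so it is zero. Since $[\n,\n_j]=\n_{j+1}$, we get $m=0$, proving the claim. Proposition~\ref{flat} now applies, with $F$ the image of $\w_j^{0,1}$.

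The $N$-invariant forms of type $(p,q)$ are
$$\operatorname{Hom}_K\Big({\textstyle\bigwedge^q}(\q/\mathfrak k_\C),\ C^\infty(\Gamma N\backslash G)\otimes{\textstyle\bigwedge^p}(\g_\C/\q)^*\Big),$$
and $\db$ is the differential of relative Lie algebra cohomology. We conclude as in \cite[Chapter VII]{BW}. The projections onto the irreducible summands commute with $\db$, so the right side of \eqref{formula} injects into the left side and has finitely many non-zero terms. A smooth closed form is the $C^\infty$ sum of its projections, all but finitely many of which are exact. As the exact forms are a closed subspace, the injection is onto.
\end{proof}

\begin{remark}
The second condition in (a) holds if every real covector vanishing on $F_j$ has $0$ in the closure of its $G$-orbit. Indeed, as $\Gamma$ is cocompact, the $G$-orbit of a non-zero lattice covector stays away from $0$. In particular it holds if $F_j+\overline F_j=V_{j,\C}$, as it does for Kuga fibre varieties.
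\end{remark}

Here is an example whose Levi factor is neither Hermitian nor complex. Let $D$ be a central division algebra of degree $3$ over $\Q$, so that $D\otimes\R=M_3(\R)$. Let $\Lambda$ be an order in $D$ and $\Gamma_0$ a torsion-free subgroup of finite index in its group of elements of reduced norm one. Then $\Gamma=\Lambda\rtimes\Gamma_0$ is a cocompact lattice in $G=M_3(\R)\rtimes SL_3(\R)$.

Consider the complex $8$-fold of quadruples $(p,l,w,z)$, where $p\subset l\subset\C^3$ is a complete flag, $w\in\C^3/p$ and $z\in\C^3$. The group $SL_3(\R)$ acts in the obvious way. A matrix with columns $c_1,c_2,c_3$ translates $w$ by $c_1$ and $z$ by $c_2+ic_3$.

The flags with $p\not\subset\overline l$ form one $SL_3(\R)$-orbit, with stabilizer $\C^*$. An element $\zeta$ of this stabilizer acts on the real line $\C^3/(\R^3+p)$ by $|\zeta|^{-2}$. Hence $G$ has an open orbit $Y\cong G/SO(2)$.

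Let $\w$ consist of the matrices with $c_1=0$. The rational covectors on $N=M_3(\R)$ are $x\mapsto\operatorname{tr}(ax)$ with $a\in D$. A non-zero $a$ is invertible, so no non-zero rational covector vanishes on $\w$. Thus (b) holds, and \eqref{formula} computes the Dolbeault cohomology of $\Gamma\backslash Y$ from the spectrum of $\Gamma_0\backslash SL_3(\R)$.

\section{Hodge decomposition for manifolds of Cousin type}

Let $E=\C^n$ and let $E/\Lambda$ be a Cousin group. Let $V$ be the real span of $\Lambda$ and $W=V\cap iV$. We make no dispersiveness assumption on $\Lambda$.

\begin{definition}
A compact complex manifold $X=\Gamma\backslash Y$ is \emph{of Cousin type} if:
\begin{enumerate}
\item[(i)] $V$ acts on $Y$ by biholomorphisms, it is normalized by $\Gamma$, and $\Gamma\cap V=\Lambda$;
\item[(ii)] there is a local biholomorphism $Y\to E$ carrying this action to the action by translations.
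\end{enumerate}
It is \emph{split} if $W$ has a $\Gamma$-invariant real complement $S$ in $V$.
\end{definition}

Since $V+iV=E$, the elements of $\Gamma$ preserve the space of constant holomorphic vector fields. They therefore act by affine maps in the coordinates coming from $E$. Their linear parts make $E$, $V$ and $W$ into $\Gamma$-modules.

The quotient $\widetilde M=Y/V$ is locally isomorphic to $E/V$, and $M=\Gamma\backslash\widetilde M$ is a compact real affine orbifold. For a representation $R$ of $\Gamma/\Lambda$, we write $H^i(M,R)$ for the cohomology of the equivariant $R$-valued forms on $\widetilde M$. When $M$ is a manifold and $\Gamma/\Lambda$ acts freely on $\widetilde M$, this is the usual cohomology with local coefficients.

\begin{theorem}\label{hodge}
Let $X$ be a split manifold of Cousin type and $R$ a finite dimensional complex representation of $\Gamma/\Lambda$. Then
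\begin{equation}\label{hpq}
H^q(X,\Omega^p\otimes R)\cong\bigoplus_{i+j=q}H^i\Big(M,\ {\textstyle\bigwedge^p}E^*\otimes{\textstyle\bigwedge^j}\,\overline W^*\otimes R\Big),
\end{equation}
and
$$\dim H^k(X,R)=\sum_{p+q=k}\dim H^q(X,\Omega^p\otimes R)\qquad\text{for all }k.$$
In particular $X$ satisfies the Hodge decomposition.
\end{theorem}

\begin{proof}
Take $N=V$ and $N_1=1$. The space $F_0(y)=W^{0,1}$ is constant and $\Gamma$-invariant. As $E/\Lambda$ is a Cousin group, Proposition~\ref{flat} applies. By Theorem~\ref{main} and Corollary~\ref{dr}, both cohomologies are computed by $V$-invariant forms. We now compare the two differentials on these forms, as is done for semi-flat torus fibrations in \cite{LTY}.

We have $E=(S\oplus iS)\oplus W$. Choose complex coordinates $w_k=x_k+iy_k$ on $S\oplus iS$ which are real on $S$, and complex coordinates $z_l$ on $W$. The $y_k$ are local affine coordinates on $\widetilde M$. The group $\Gamma$ preserves the span of each of the families $dw$, $d\overline w$, $dy$, $dz$ and $d\overline z$. It acts on the first three by the same real matrices.

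A $V$-invariant form is a combination of monomials in $dw,dz,d\overline z,d\overline w$ with coefficients $f$ defined on $\widetilde M$, and
$$\db f=\sum_k\frac{\partial f}{\partial y_k}\cdot\frac i2\,d\overline w_k.$$
The substitution $\frac i2d\overline w_k\mapsto dy_k$ is $\Gamma$-equivariant. It identifies the $\db$-complex in holomorphic degree $p$ with the sum over $j$ of the de Rham complexes of $M$ with coefficients in $\bigwedge^pE^*\otimes\bigwedge^j\overline W^*\otimes R$, shifted by $j$. This proves \eqref{hpq}.

For $d$ we use instead the coframe $dw,dz,d\overline z,dy$. Its members are closed, and $df=\sum_k(\partial f/\partial y_k)\,dy_k$. So the invariant de Rham complex is the sum of the same complexes over all $p$ and $j$, shifted by $p+j$. Comparing dimensions finishes the proof.
\end{proof}

The manifold of Remark~\ref{nakamura} satisfies all the hypotheses except that $E/\Lambda$ is not a Cousin group. It carries a non-closed holomorphic $1$-form, so it fails the Hodge decomposition.

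Now let $k$ be a number field with real embeddings $\sigma_1,\dots,\sigma_s$ and complex embeddings $\sigma_{s+1},\dots,\sigma_{s+t}$ up to conjugation, where $s,t\geq1$. Let $U$ be an admissible group of units. The OT manifold
$$X(k,U)=(\mathcal O_k\rtimes U)\backslash(\mathbb H^s\times\C^t)$$
of \cite{OT} is split of Cousin type, with $S=\R^s$, $W=\C^t$ and $M=\R_{>0}^s/U$. The torus $M$ has no cohomology with coefficients in a non-trivial character. Thus \eqref{hpq} gives back the formula of \cite{OtTo},
$$h^{p,q}=\sum_{i+j=q}\binom si\,\#\Big\{(I,J)\ \Big|\ |I|=p,\ |J|=j,\ \prod_{a\in I}\sigma_a\prod_{b\in J}\overline\sigma_{s+b}=1\text{ on }U\Big\},$$
where $I\subset\{1,\dots,s+t\}$ and $J\subset\{1,\dots,t\}$.

Taking $R=E$ extends the rigidity theorem of \cite{APV} for OT manifolds of simple type.

\begin{corollary}
The Kuranishi space of $X(k,U)$ is smooth. Its dimension is the number of pairs $(a,b)$, with $1\leq a\leq s+t$ and $1\leq b\leq t$, such that $\sigma_a=\overline\sigma_{s+b}$ on $U$.
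\end{corollary}

\begin{proof}
The tangent bundle is the flat bundle $E$. No $\sigma_a$ is trivial on $U$, so $H^1(M,E)=0$. By \eqref{hpq}, $H^1(X,T_X)=(E\otimes\overline W^*)^U$, which has the stated dimension. Its elements are Beltrami forms with constant coefficients, and these satisfy the Maurer-Cartan equation. We obtain a family over a ball whose Kodaira-Spencer map is bijective.
\end{proof}

The base $M$ need not be a torus. Let $k\subset\R$ be a number field of degree $1+2t\geq3$ with only one real embedding. Let $M=\Delta\backslash\widetilde M$ be any closed affine manifold of dimension $r$ whose linear holonomy $A$ takes values in $GL_r(\mathcal O_k)$.

The developing map $\operatorname{dev}$ gives $Y=\R^r\times\widetilde M\times\C^{rt}$ a complex structure, through $(x,y,z)\mapsto(x+i\operatorname{dev}(y),z)$. The group $\Lambda=\mathcal O_k^r$ acts by translations on $(x,z)$. An element $\delta\in\Delta$ acts on $\widetilde M$ as a deck transformation, on $x$ by $A(\delta)$, and on $z$ by the complex conjugates $\sigma_2(A(\delta)),\dots,\sigma_{t+1}(A(\delta))$. The quotient
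$$X(M,k)=(\Lambda\rtimes\Delta)\backslash Y$$
is a torus bundle over $M$.

A rational covector on $k^r$ has the form $x\mapsto\sum_l\operatorname{Tr}(a_lx_l)$ with $a_l\in k$. It vanishes on $W=\C^{rt}$ only if all $a_l$ are zero. So $X(M,k)$ is split of Cousin type, and we get the following.

\begin{corollary}
Every manifold $X(M,k)$ satisfies the Hodge decomposition.
\end{corollary}

We end with an explicit case. Let $\Delta_0\subset SL_r(\Z)$ act freely, properly and cocompactly on the set of rays of an open convex cone $C\subset\R^r$. For instance, $C$ may be the light cone of an anisotropic rational quadratic form of signature $(2,1)$ or $(3,1)$. Let $k$ be a cubic field with one real embedding and $u>1$ a unit of $k$. Put $M=C/(\Delta_0\times u^{\Z})$. Then $X(M,k)$ is aspherical of dimension $2r$, and in the light cone examples its fundamental group is not virtually solvable.

\begin{corollary}
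For this manifold $H^q(X,\Omega^p)=0$ when $p$ is odd, and
$$H^q(X,\Omega^{2a})\cong H^{q-a}(\Delta_0,R_a)\oplus H^{q-a-1}(\Delta_0,R_a),\qquad R_a=\Big({\textstyle\bigwedge^a}(\C^r)^*\Big)^{\otimes3}.$$
\end{corollary}

\begin{proof}
Let $u,\beta,\overline\beta$ be the conjugates of $u$, so that $u|\beta|^2=1$. The coefficients in \eqref{hpq} are sums of modules
$${\textstyle\bigwedge^a}S_\C^*\otimes{\textstyle\bigwedge^b}W^*\otimes{\textstyle\bigwedge^c}\,\overline W^*,\qquad a+b=p,\quad c=j.$$
The generator $u$ acts on such a module by the inverse of the scalar $u^a\beta^b\overline\beta^{\,c}$. The module has no cohomology unless this scalar equals $1$.

If it does, taking absolute values gives $2a=b+c$. The Galois group of the normal closure of $k$ is $S_3$, so we also get $2b=a+c$. Hence $a=b=c$. Conversely the scalar equals $1$ in that case, and the module is $R_a$. The K\"unneth formula for $\Delta_0\times\Z$ gives the result.
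\end{proof}

For $r=1$ we recover the Hodge numbers of the Inoue surfaces $S_M$.

\end{document}
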